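\documentclass{amsart}
\usepackage{amscd,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{deff}{Definition}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\aclsig}{\operatorname{acl}_\sigma}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ga}{\mathbb{G}_a}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Grouplike minimal sets without diagram chasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Medvedev determined, in every characteristic, the curves $A$ and maps
$f:A\to A^\sigma$ for which $\sigma(x)=f(x)$ defines a grouplike set in ACFA,
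and showed that this condition is definable in families. We give a short proof
of her classification and of the two theorems behind it, which concern groups
in a totally transcendental theory with a generic automorphism. One extremal
choice replaces the inductive diagram chases. One tower of abelian extensions
replaces the jet spaces and the analysis of ramification.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and earlier work.}

ACFA is the theory of existentially closed fields with an automorphism
$\sigma$. Its minimal types are trivial, grouplike or fieldlike
\cite{CH,CHP}. The most accessible ones are given by equations
$\sigma(x)=f(x)$ on a curve. Medvedev \cite{thesis,Med} proved that such an
equation is grouplike exactly when $f$ has separable degree at least $2$ and
is a finite quotient of an affine map of one-dimensional algebraic groups.
This is the starting point of the Medvedev--Scanlon description of invariant
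varieties \cite{MS}.

Her proof has two halves. The first \cite{Med} takes place in $T_A$, a totally
transcendental theory $T$ with a generic automorphism. It describes the
definable groups and obtains a commutative diagram linking $f$ to a group
correspondence. Two inductive diagram chases then turn the correspondences in
that diagram into functions. The second half consists of two theorems about
curves, one on covers of an isogeny and one on quotients. They are stated in
\cite[Theorems 4 and 5]{Med} and, by the account given there, proved in
\cite{thesis} with jet spaces and Riemann--Hurwitz computations of
ramification.

We prove both halves, using two observations. Let $\sigma(a)=f(a)$. First,
among the group generics $b$ interalgebraic with $a$, choose one with the
fewest conjugates over $a$, and then with the fewest conjugates of $a$ over
it. This $b$ already gives the final diagram. Second, the Galois closure $M$
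of the field of $(a,b)$ over the field of $a$ is an abelian extension of
$\sigma^n(M)$ for every $n$. So its curve has an infinite abelian group of
automorphisms, from which the algebraic group can be read off. Covers and
quotients are handled together, and wild ramification needs no attention.

Several ingredients have precedents. Section \ref{groups} follows the usual
route through prolongations and stabilizers, as do \cite{KP} and \cite{Med}.
For ACFA, Chatzidakis and Hrushovski \cite[\S1]{CH2} minimize the limit degree
of a difference group by factoring out a finite central subgroup, using an
analogue of Willis's tidy subgroups. That is the closest relative we know of
Proposition \ref{choice}, and minimizing an index in a commensurability class
is familiar from \cite{Sch,Wil}. Lifting a semiconjugacy to the Galois
closure, as in the first paragraph of the proof of Proposition \ref{tower},
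appears in Pakovich \cite[\S4]{Pak} over $\mathbb C$ and in Adams
\cite[\S3]{Ada} for tame maps. Step 3 of Proposition \ref{affine} parallels
the normal form for Latt\`es maps, due to Milnor \cite{Mil} over $\mathbb C$
and to Ghioca and Zieve in general (see \cite[\S5]{Bri}). We have not found
Proposition \ref{choice} or the abelian tower argument in the literature.

\subsection{What we take from elsewhere.}

\textbf{Throughout, $T$ is a totally transcendental $L$-theory eliminating
quantifiers and imaginaries, and the theory of its models with an automorphism
$\sigma$ has a model companion $T_A$.}

We work in a monster model of $T_A$, over a small $\aleph_1$-saturated model
$k$ whose elements are named. All definable sets, types and closures are over
$k$. As in \cite{Med}, we may enlarge $k$ and replace types by nonforking
extensions. The symbols $\acl$ and $\RM$ refer to $T$, and $\gen{x}$ is the
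definable closure of $x$ in $T$. Algebraic closure in $T_A$ is $\aclsig$.
Without the prefix $L$, the words definable, type, independent and generic
refer to $T_A$.

We use the following results, which are also external inputs to \cite{Med}.
Nothing proved in \cite{thesis} or \cite{Med} is used.

\begin{fact}[\cite{CP}]\label{cp}
$T_A$ is supersimple, and $\aclsig(X)=\acl(\bigcup_{i\in\mathbb Z}\sigma^iX)$.
Sets $X$ and $Y$ are independent over $Z$ if and only if $\aclsig(XZ)$ and
$\aclsig(YZ)$ are $L$-independent over $\aclsig(Z)$.
\end{fact}

An element $g$ of a definable group $H$ is \emph{generic} if $sg$ is
independent from $s$ whenever $s\in H$ is independent from $g$.

\begin{fact}[{\cite[Chapter 4]{Wag}}]\label{generics}
Genericity is preserved by nonforking extension, by translation by $H(k)$, and
by definable surjective homomorphisms. A definable subgroup containing a
generic $g$ of $H$ has finite index, and $g$ is generic in it.
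\end{fact}

\begin{fact}[\cite{BMW}, the relatively one-based case]\label{bmw}
Every definable group has a definable subgroup of finite index admitting a
definable homomorphism with finite kernel into an $L$-definable group.
\end{fact}

A type is \emph{minimal} if it has Lascar rank $1$, and \emph{grouplike} if it
is also locally modular and nontrivial. In ACFA, let $\Phi$ be the Frobenius
map, or the identity in characteristic $0$. A minimal $\tp(a)$ is
\emph{fieldlike} if, after enlarging $k$, some element of
$\aclsig(a)\setminus k$ is fixed by some $\sigma^n\Phi^j$ with $n\geq1$ and
$j\in\mathbb Z$.

\begin{fact}[\cite{CH,CHP}]\label{trich}
In ACFA, a minimal type is exactly one of trivial, grouplike and fieldlike.
After enlarging $k$, a grouplike type is interalgebraic with a generic type of
a definable group.
\end{fact}

\subsection{Outline.}

Section \ref{defs} fixes the language. Section \ref{groups} proves Theorem
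\ref{A}, the description of groups in \cite[Theorem 2]{Med}. Section
\ref{nochase} proves Theorem \ref{B}, which contains the diagrams of
\cite[\S4.3]{Med}, including Theorem 3 there. Section \ref{curves} proves
Theorem \ref{C}, the classification for curves in \cite[Theorem 6]{Med}. The
numbering is that of the arXiv version. Two statements there need small
corrections, which we explain after Definition \ref{sigdeg} and after
Theorem \ref{C}.

\section{A few definitions.}\label{defs}

For finite tuples with $x\in\acl(y)$, let $m(x/y)$ be the number of
\emph{conjugates} of $x$ over $y$, that is, of realizations of its $L$-type
over $y$. Then $m(x/y)=1$ if and only if $x\in\gen y$, and
\begin{equation}\label{mult}
m(x,y/z)=m(x/y,z)\,m(y/z),\qquad m(\sigma x/\sigma y)=m(x/y).
\end{equation}

An $L$-definable set is \emph{irreducible} if it has Morley degree $1$. Its
elements of full Morley rank are \emph{$L$-generic}. Maps between irreducible
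sets need only be defined, and diagrams need only commute, at $L$-generic
points. Let $c$ be $L$-generic in $C$. An $L$-definable $u:C\to A$ is
\emph{finite dominant} if $u(c)$ is $L$-generic in $A$ and $c\in\acl(u(c))$.
Every point of the fiber over $u(c)$ then has full rank. So this fiber is the
set of conjugates of $c$ over $u(c)$, and $\deg u:=m(c/u(c))$ is its size.

\begin{deff}
A \emph{correspondence} $(A,B)$ consists of irreducible sets $A$ and
$B\subset A\times A^\sigma$ with both projections finite dominant. Put
$(A,B)^\sharp=\{a : (a,\sigma a)\in B\}$, written $(A,f)^\sharp$ when $B$ is
the graph of $f$. The type of $a$ is \emph{very dense} in $(A,B)^\sharp$ if
$(a,\sigma a)$ is $L$-generic in $B$. A \emph{group correspondence} is one in
which $A$ is an $L$-definable group and $B$ is a subgroup.
\end{deff}

\begin{deff}\label{sigdeg}
The $n$th \emph{prolongation} of $x$ is
$x^{(n)}=(x,\sigma x,\dots,\sigma^nx)$. We say that $x$ has \emph{defined
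$\sigma$-degree} if $\aclsig(x)=\acl(y)$ for some finite tuple $y$.
\end{deff}

Since $\aclsig(x)$ is $\sigma$-invariant, this is equivalent to having
$\acl(x^{(r)})=\acl(\sigma x^{(r)})$ for some $r$. Very dense types have this
property with $r=0$.

The definition in \cite{Med} asks only that $\sigma x^{(r)}\in\acl(x^{(r)})$,
although the proofs there use the equality. The two conditions agree when $T$
has finite rank. In general the equality is necessary for the conclusion of
Theorem \ref{A}, and the inclusion does not imply it. For example, in a
differentially closed field with a generic automorphism \cite{Bus}, the group
$\sigma(x)=\delta(x)$ has differentially transcendental elements $x$, and for
these the chain $\acl(\sigma^{-n}x)$ increases strictly.

\section{Groups definable in $T_A$.}\label{groups}

\begin{lem}\label{coset}
Let $H$ be a definable subgroup of an $L$-definable group $G$, and let $h$ be
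generic in $H$. Then $h$ is $L$-generic in an $L$-definable left coset of a
connected $L$-definable subgroup of $G$.
\end{lem}

\begin{proof}
Let $q$ be the global nonforking extension of the $L$-type of $h$. Its left
stabilizer $E$ is $L$-definable, because $T$ is totally transcendental. If
$h'$ is an independent realization of $\tp(h)$, then $hh'$ is independent from
$h$. So $hq$ does not fork over $k$, and $hE=\{g : gq=hq\}$ is $L$-definable
over $k$. This coset contains $h$, so $\RM(q)\leq\RM(E)$.

Let $e\in E$ have full rank over $h$. Then $eh$ realizes $q|k$, and
$\RM(E)=\RM(eh/h)\leq\RM(q)$. Hence the ranks are equal and $eh$ realizes
$q|kh$. This determines the $L$-type of $e$, so $E$ is connected.
\end{proof}

\begin{deff}
An element $b$ of an $L$-definable group $G$ is \emph{linear} if
$\acl(b)=\acl(\sigma b)$ and each $b^{(n)}$ is $L$-generic in a connected
$L$-definable subgroup of $G\times\dots\times G^{\sigma^n}$. We write $E_b$
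and $F_b$ for these subgroups when $n=0$ and $n=1$.
\end{deff}

A definable subgroup of a connected group that contains its generic is the
whole group. So $F_b$ is a subgroup of $E_b\times E_b^\sigma$ projecting onto
both factors. The two kernels are finite, since the generic fibers are. Thus
$(E_b,F_b)$ is a group correspondence.

An $L$-definable homomorphism carries the $L$-generic of a connected group to
the $L$-generic of its connected image. Therefore \emph{the prolongations of a
linear $b$ are linear, and so is $bN\in E_b/N$ for every finite normal
$L$-definable subgroup $N$ of $E_b$.}

\begin{thm}\label{A}
Let $H$ be a definable group with a generic $h$ of defined $\sigma$-degree.
Then there are a definable subgroup $K$ of finite index in $H$, a group
correspondence $(E,F)$, and a definable homomorphism $K\to(E,F)^\sharp$ with
finite kernel and with image of finite index. Moreover $(E,F)=(E_b,F_b)$ for a
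linear $b$ with $\acl(b)=\aclsig(h)$.
\end{thm}

\begin{proof}
Take $\iota:H_1\to G$ from Fact \ref{bmw}. After a translation by an element
of $H(k)$ we have $h\in H_1$. Prolongation is an injective definable
homomorphism, so by Lemma \ref{coset} each $\iota(h)^{(n)}$ is $L$-generic in
a left coset $Y_n$ of a connected group. By saturation, some $h_0\in H_1(k)$
has $\iota(h_0)^{(n)}\in Y_n$ for all $n$. For large $r$ the element
$b=\iota(h_0^{-1}h)^{(r)}$ is then linear, with $\acl(b)=\aclsig(h)$. It is
generic in the group $H'=\{\iota(x)^{(r)} : x\in H_1\}$.

It is also generic in $S=(E_b,F_b)^\sharp$. Indeed, let $s\in S$ be
independent from $b$. Then $sb$ is $L$-independent from $s$, because $b$ is
$L$-generic in $E_b$. Every $x\in S$ has $\aclsig(x)=\acl(x)$, so $sb$ is
independent from $s$ by Fact \ref{cp}.

By Fact \ref{generics}, $H'\cap S$ has finite index in both $H'$ and $S$. Let
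$K$ be its preimage in $H_1$.
\end{proof}

\section{One choice instead of two chases.}\label{nochase}

\begin{prop}\label{choice}
Let $a$ be a finite tuple with $\acl(a)=\acl(b)$ for some linear $b$. Then $b$
can be chosen so that
\begin{equation}\label{key}
b\in\gen{a,\sigma b}\qquad\text{and}\qquad\sigma b\in\gen{\sigma a,b},
\end{equation}
and so that, if $\sigma a\in\gen a$, then $F_b$ is the graph of a homomorphism
$\phi:E_b\to E_b^\sigma$.
\end{prop}

\begin{proof}
Among all linear $b$ with $\acl(b)=\acl(a)$, choose one for which the pair
$\big(m(b/a),\,m(a/b)\big)$ is lexicographically least. If $N$ is a finite
normal $L$-definable subgroup of $E_b$, then $bN$ is a competitor, so
\[
m(bN/a)\geq m(b/a)=m(b/a,bN)\,m(bN/a).
\]
Hence $b\in\gen{a,bN}$.

The fiber of $F_b$ over $\sigma b$ is a coset $bN_1$, and its fiber over $b$
is a coset $\sigma(bN_2)$, for two such subgroups $N_1$ and $N_2$. Thus
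$bN_1\in\gen{\sigma b}$ and $\sigma(bN_2)\in\gen b$. Now
$b\in\gen{a,bN_1}$ and $\sigma b\in\gen{\sigma a,\sigma(bN_2)}$ give
\eqref{key}.

Suppose $\sigma a\in\gen a$. Then $\sigma b\in\gen{a,b}$, so the competitor
$b^{(1)}=(b,\sigma b)$ has $m(b^{(1)}/a)=m(b/a)$. By the choice of $b$,
\[
m(a/b^{(1)})\geq m(a/b)=m(a,\sigma b/b)=m(a/b^{(1)})\,m(\sigma b/b).
\]
So $m(\sigma b/b)=1$, and the projection $F_b\to E_b$ has trivial kernel.
\end{proof}

\begin{thm}\label{B}
Suppose that a very dense type in $(A,B)^\sharp$ is interalgebraic with a
generic type of a definable group. Then there is a commutative diagram of
finite dominant maps
\[
\begin{CD}
E @<<< F @>>> E^\sigma\\
@A{\rho}AA @AAA @AA{\rho^\sigma}A\\
C @<<< D @>>> C^\sigma\\
@V{\pi}VV @VVV @VV{\pi^\sigma}V\\
A @<<< B @>>> A^\sigma
\end{CD}
\]
whose rows are correspondences, in which $(E,F)$ is a group correspondence and
$\deg(D\to C)\leq\deg(B\to A)$. If $B$ is the graph of a function, then $D$
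may be taken to be the graph of a function and $F$ the graph of a
homomorphism.
\end{thm}

\begin{proof}
Let $a$ realize the type. By Theorem \ref{A}, Proposition \ref{choice} applies
to $a$. Take $b$ from it, and put $(E,F)=(E_b,F_b)$ and $c=(a,b)$. Choose
irreducible $C$ and $D\subset C\times C^\sigma$ with $L$-generics $c$ and
$(c,\sigma c)$, and let $\pi$ and $\rho$ be the coordinate projections. By
\eqref{key},
\[
\deg(D\to C)=m(\sigma c/c)=m(\sigma a/c)\leq m(\sigma a/a)=\deg(B\to A).
\]
If $B$ is a graph, these degrees are $1$, and $F$ is the graph of $\phi$.
\end{proof}

By Fact \ref{trich}, the theorem applies to every very dense grouplike type in
ACFA, whatever the dimension of $A$.

\section{Curves in ACFA.}\label{curves}

Now $T$ is a theory of algebraically closed fields. So $\gen x$ is the perfect
hull of $k(x)$, and $m(x/y)=[\gen{x,y}:\gen y]$. A finite dominant map of
curves is a separable morphism followed by an integer power of $\Phi$. We
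regard it as defined everywhere on the smooth projective models. Its degree is
the degree of the separable morphism. We will use the axiom of ACFA that for
every correspondence $(V,W)$ the set $(V,W)^\sharp(k)$ is Zariski dense
in $V$.

\textbf{In this section $A$ is an irreducible curve, $f:A\to A^\sigma$ is
finite dominant of degree $d$, and $a\in(A,f)^\sharp$ is not in $k$.} Then
$\aclsig(a)=\acl(a)$ has transcendence degree $1$, so $\tp(a)$ is minimal. We
write $\Phi^j$ for the Frobenius factor of $f$, and put
$\tau=\Phi^{-j}\sigma$.

\subsection{Degree one.}

\begin{lem}\label{degree}
If $\acl(c)=\acl(a)$ and $\sigma^nc\in\gen c$, then
$[\gen c:\gen{\sigma^nc}]=d^n$. The type of $a$ is fieldlike if and only if
$d=1$.
\end{lem}

The second assertion is known from \cite{CH}; we include a proof.

\begin{proof}
Let $N=\gen{a,c}$. Compute $[N:\gen{\sigma^nc}]$ once through $\gen c$ and
once through $\sigma^nN$. This gives
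$[\gen c:\gen{\sigma^nc}]=[N:\sigma^nN]$. The same computation with $a$ in
place of $c$ gives $[N:\sigma^nN]=d^n$. If $c\notin k$ is fixed by some
$\sigma^n\Phi^i$, then $\gen{\sigma^nc}=\gen c$, so $d=1$.

Conversely, let $d=1$, and take $A$ smooth and projective. Then $\tau(a)=g(a)$
for an isomorphism $g:A\to A^\tau$. Choose $e\in A(k)$ with $\tau(e)=g(e)$.
The space of functions in $k(a)$ with no pole except one of order at most $n$
at $e$ is then $\tau$-invariant, and for large $n$ it has dimension $r>1$. A
basis $v$ satisfies $\tau(v)=Qv$ with $Q\in\mathrm{GL}_r(k)$. Choose
$Y\in\mathrm{GL}_r(k)$ with $\tau(Y)=QY$. The basis $Y^{-1}v$ is fixed by
$\tau$ and is not contained in $k$.
\end{proof}

\subsection{An abelian tower.}

\begin{prop}\label{tower}
If $\tp(a)$ is grouplike, then $\gen a$ has a finite Galois extension $M$ such
that, for every $n\geq0$, the field $\sigma^nM$ is a subfield of $M$ stable
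under $\Gal(M/\gen a)$, and $M/\sigma^nM$ is Galois with abelian group.
\end{prop}

\begin{proof}
By Fact \ref{trich} and Theorem \ref{A}, we may take $b$ and $\phi$ from
Proposition \ref{choice}. Then $\sigma^nb=\phi_n(b)$, where
$\phi_n=\phi^{\sigma^{n-1}}\circ\dots\circ\phi$. Let $X$ be the set of
conjugates of $b$ over $a$, and let $M$ be generated over $\gen a$ by the
elements of $X$. The set $\phi(X)$ of conjugates of $\sigma b$ over $a$ has
$|X|$ elements, because $b\in\gen{a,\sigma b}$. It is contained in the set
$\sigma(X)$ of conjugates of $\sigma b$ over $\sigma a$, because
$\sigma a\in\gen a$. Hence $\sigma(X)=\phi(X)$, and by induction
$\sigma^n(X)=\phi_n(X)$. So $\sigma^nM$ is generated over $\gen{\sigma^na}$ by
the elements of $\phi_n(X)$. It therefore lies in $M$ and is stable under
$\Gal(M/\gen a)$.

The conjugates of $b$ over $\sigma^nb$ are its translates by $\ker\phi_n$.
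This kernel is a finite normal subgroup of a connected group, so it is
central, and its points lie in $k$. Thus $\gen b/\gen{\sigma^nb}$ is abelian,
and so the compositum $M_n=\gen b\cdot\sigma^nM$ is abelian over $\sigma^nM$.
The fields $M_n$ decrease and lie between $\gen b$ and its finite extension
$M$. So they are constant from some index $r$ on. For every $n$,
\[
\sigma^{r+n}M\ \subset\ \sigma^rM\ \subset\ M_r=M_{r+n}.
\]
A subextension of an abelian extension is abelian, so
$\sigma^rM/\sigma^{r+n}M$ is abelian. Apply $\sigma^{-r}$.
\end{proof}

\subsection{Finding the group.}

A \emph{group curve} is $\ga$, $\gm$ or an elliptic curve; we write its law
additively. A map $\alpha$ of group curves is \emph{affine} if it is a
separable isogeny followed by a translation and a power of $\Phi$. Its linear
part is $\alpha_0=\alpha-\alpha(0)$. Every nonconstant morphism of elliptic
curves is affine, and so is every isomorphism between the underlying curves of
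two group curves. The next definition is that of \cite[\S6.8]{ADS}, twisted
by $\sigma$.

\begin{deff}\label{da}
The pair $(A,f)$ is \emph{dynamically affine} if there are a group curve $G$,
a finite group $\Gamma$ of algebraic group automorphisms of $G$, a rational
map $\pi:G\to A$ identifying $A$ birationally with $G/\Gamma$, and an affine
$\alpha:G\to G^\sigma$ with $\pi^\sigma\circ\alpha=f\circ\pi$.
\end{deff}

\begin{prop}\label{affine}
If $\tp(a)$ is grouplike, then $d\geq2$ and $(A,f)$ is dynamically affine.
\end{prop}

\begin{proof}
Lemma \ref{degree} gives $d\geq2$. Take $M$ from Proposition \ref{tower}.

\emph{Step 1: a curve with many automorphisms.}
Let $C$ be the smooth projective curve whose function field $k(c)$ is the
separable closure of $k(a)$ in $M$. Then $M=\gen c$. Passing to perfect hulls
changes neither normality nor Galois groups. So $a=\pi(c)$, where $\pi$ is the
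quotient by a finite group $\Gamma\leq\Aut(C)$. Likewise the map
$c\mapsto\sigma^nc$ is, up to a power of $\Phi$, the quotient by an abelian
group $\Lambda_n\leq\Aut(C)$. This group has order $d^n$ by Lemma
\ref{degree}, and $\Gamma$ normalizes it because $\Gamma$ preserves
$\sigma^nM$. The increasing union $\Lambda=\bigcup_n\Lambda_n$ is thus an
infinite abelian group normalized by $\Gamma$.

Define $\alpha:C\to C^\sigma$ by $\alpha(c)=\sigma c$, so that
$\pi^\sigma\circ\alpha=f\circ\pi$. Every automorphism of $\sigma M$ over
$\sigma^{n+1}M$ extends to $M$. In other words,
\begin{equation}\label{lift}
\text{for each $\lambda'\in\Lambda^\sigma$ there is $\lambda\in\Lambda$ with }
\lambda'\circ\alpha=\alpha\circ\lambda.
\end{equation}

\emph{Step 2: a group curve on which $\alpha$ and $\Gamma$ are affine.}
The separable part of $\alpha$ has degree $d\geq2$ and joins two curves of the
same genus. So that genus is at most $1$. If it is $1$, take $G=C$.

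If it is $0$, then $\Lambda$ is an infinite abelian subgroup of
$\mathrm{PGL}_2(k)$. In a suitable coordinate it consists of translations of
$G=\ga$ or of $G=\gm$. Indeed, the centralizer of $x\mapsto x+1$ is $\ga$. If
$\Lambda$ contains no conjugate of this element, it centralizes a nontrivial
diagonal one, and so consists of maps $ex^{\pm1}$. It then contains some $ex$
with $e^2\neq1$, whose centralizer is $\gm$.

The finite set $Z=C\setminus G$ is the set of common fixed points of
$\Lambda$. So $\Gamma$ preserves $Z$ and acts affinely on $G$. By
\eqref{lift}, $\alpha(Z)\subset Z^\sigma$. The fibers of $\alpha$ are the
$\Lambda_1$-orbits, so each point of $Z$ is a whole fiber. As
$|Z|=|Z^\sigma|$, we get $\alpha^{-1}(Z^\sigma)=Z$. Hence $\alpha$ restricts
to the isogeny $G\to G/\Lambda_1$, followed by an isomorphism onto a group
curve and a power of $\Phi$. So it is affine.

\emph{Step 3: an origin fixed by $\Gamma$.}
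Let $\Gamma_0\leq G$ be the group of translations in $\Gamma$. For
$t\in\Gamma_0$ we have
\[
\pi^\sigma(\alpha(x)+\alpha_0(t))=f(\pi(x+t))=\pi^\sigma(\alpha(x)),
\]
so $\alpha_0(t)\in\Gamma_0^\sigma$. Thus $\alpha$ descends to $G/\Gamma_0$,
and we may assume $\Gamma_0=0$. Then $\gamma\mapsto\gamma_0$ embeds $\Gamma$
in the automorphism group of the algebraic group $G$. Each $\gamma\neq1$ has a
fixed point, since $\gamma_0-1$ is surjective. If $\Gamma$ is cyclic, take a
fixed point of a generator as origin.

Otherwise $G$ is a supersingular elliptic curve in characteristic $p=2$ or
$3$. The group $\Gamma$ is $Q_8$ or $\mathrm{SL}_2(\mathbb F_3)$ if $p=2$, and
$\mathbb Z/3\rtimes\mathbb Z/4$ if $p=3$
\cite[III.10, V.4 and Appendix A]{AEC}. In each case some $\gamma$ generates a
normal subgroup of order $p$. As $\operatorname{End}(G)$ has no zero divisors,
$1+\gamma_0+\dots+\gamma_0^{p-1}=0$. So the difference of two fixed points of
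$\gamma$ is $p$-torsion, hence zero. By normality $\Gamma$ fixes the unique
fixed point of $\gamma$, and we take it as origin.
\end{proof}

\begin{prop}\label{converse}
If $d\geq2$ and $(A,f)$ is dynamically affine, then $\tp(a)$ is grouplike.
\end{prop}

\begin{proof}
By Lemma \ref{degree} and Fact \ref{trich}, it suffices to show that $\tp(a)$
is not trivial. Choose $x\in G$ with $\pi(x)=a$. The points $\sigma x$ and
$\alpha(x)$ have the same image under $\pi^\sigma$, so
$\sigma x=\gamma\alpha(x)$ for some $\gamma\in\Gamma^\sigma$. Let $y$ be an
independent realization of $\tp(x)$, and put $u=x-y$. Then
$\sigma u=\gamma\alpha_0(u)$, so $\aclsig(u)=\acl(u)$, and $x$ is independent
from $u$.

Let $(z,w)$ realize $\tp(x,y/u)$, independently from $(x,y)$ over $u$. By
transitivity $x,y,z$ are independent, and $w=z-x+y$. The images of $x,y,z,w$
under $\pi$ all realize $\tp(a)$. The last is algebraic over the other three,
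but over no single one of them.
\end{proof}

\subsection{The theorem.}

We unwind Definition \ref{da} when $d\geq2$. Write
$\alpha=\Phi^j\circ\alpha'$. Up to birational skew-conjugacy,
$f=\Phi^j\circ f'$, where $f':G/\Gamma\to(G/\Gamma)^\tau$ is induced by the
separable map $\alpha'$. When $\Gamma=1$, we move the origin to a point of
$(G,\alpha)^\sharp(k)$, which makes $\alpha'$ a homomorphism. The
possibilities are as follows.

\begin{itemize}
\item $G$ is elliptic. If $\Gamma=1$, then $f'$ is a separable morphism of
elliptic curves. Otherwise $G/\Gamma\cong\mathbb P^1$, and $f'$ is a
\emph{Latt\`es function}.

\item $G=\gm$ and $\alpha'(x)=ex^{\pm d}$. If $\Gamma=1$, then $f'$ is the
\emph{power map} $x^{\pm d}$. Otherwise the quotient map is $x+x^{-1}$, and
$\alpha'(x^{-1})=\alpha'(x)^{-1}$ forces $e=\pm1$. So $f'=\pm C_d$, where
$C_d(x+x^{-1})=x^d+x^{-d}$ defines the \emph{Chebyshev polynomial}.

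\item $G=\ga$, $\Gamma=\mu_m$, and $\alpha'=P+e$ with $P$ additive and
separable. For $\zeta\in\mu_m$ we have $\alpha'(\zeta x)=\zeta'\alpha'(x)$
with $\zeta'\in\mu_m$, and the linear term gives $\zeta'=\zeta$. So $e=0$ also
when $m>1$, and $m$ divides $d-1$. Here $f'(x^m)=P(x)^m$, and $f'$ is an
\emph{additive Latt\`es function}. We allow $m=1$.
\end{itemize}
Conversely, each map in this list is dynamically affine by construction.

\begin{thm}\label{C}
In a model of ACFA of any characteristic, let $A$ be an irreducible curve and
let $f:A\to A^\sigma$ be finite dominant. The following are equivalent.
\begin{enumerate}
\item Some nonalgebraic type in $(A,f)^\sharp$ is grouplike.
\item Every nonalgebraic type in $(A,f)^\sharp$ is grouplike.
\item There are a birational $h:A\to B$, an integer $j$ and a separable $f'$
of degree at least $2$ with $f=(h^\sigma)^{-1}\circ\Phi^j\circ f'\circ h$.
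Here either $B$ is an elliptic curve, or $B=\mathbb A^1$ and $f'$ is a power
map, a Chebyshev polynomial up to sign, a Latt\`es function, or an additive
Latt\`es function.
\end{enumerate}
In any definable family of pairs $(A,f)$, those satisfying these conditions
form a definable set.
\end{thm}

\begin{proof}
Condition (3) says that $d\geq2$ and $(A,f)$ is dynamically affine. We first
check that this is definable. In a definable family, the degree of $A$ in its
ambient space is bounded, and so are $d$ and $|j|$. By the list,
$|\Gamma|\leq\max(24,d)$. Take $G$ to be $\ga$, $\gm$ or a Weierstrass cubic.
The coordinates of $\pi$ are then functions on $G$ of degree at most
$|\Gamma|\deg A$, the map $\alpha'$ has degree $d$, and the elements of
$\Gamma$ have degree $1$. So all these maps are given by quotients of
polynomials of bounded degree, and we can quantify over their coefficients and
those of $G$. The requirements of Definition \ref{da} are first-order in these
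coefficients, because dimension, separability and the size of a generic fiber
are definable in families.

In particular (3), like (1) and (2), is unaffected by enlarging the base
model. Proposition \ref{affine} now gives (1)$\Rightarrow$(3), and Proposition
\ref{converse} gives (3)$\Rightarrow$(2). Finally (2)$\Rightarrow$(1), since
$(A,f)^\sharp$ is infinite.
\end{proof}

With Lemma \ref{degree}, this settles all three cases of the trichotomy. The
nonalgebraic types in $(A,f)^\sharp$ are all fieldlike if $d=1$, all grouplike
under (3), and all trivial otherwise. Each case is definable in families.

The list displayed in \cite[Theorem 6]{Med} omits the power maps, which do
appear in the introduction of that paper. It also omits the sign of $C_d$,
which appears in \cite{MS}. That sign comes from the translation in
Definition \ref{da}, which we allow for Latt\`es functions too, as in
\cite{Mil,ADS}. The translation cannot be dropped. In characteristic $0$, a
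skew-conjugacy from $-C_3$ to $C_3=x^3-3x$ would preserve $\infty$ and the set
$\{\pm1\}$ of finite critical points. It would therefore be $\pm x$, and
neither choice works. One can always make $\alpha$ a homomorphism by putting
the origin in $(G,\alpha)^\sharp$, but $\Gamma$ then acts by affine maps.

\end{document}
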